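\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fj{{\mathfrak j}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\fu{{\mathfrak u}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Stein maximal complexifications]{Stein Maximal Complexifications and Symmetric Spaces}
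\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact or homogeneous real-analytic Riemannian manifold and let $\Omega_M\subset TM$ be the maximal domain of its adapted complex structure. Assuming that the complexified geodesics can be continued up to the boundary of $\Omega_M$, we prove that $\Omega_M$ is Stein if and only if the universal covering of $M$ is the product of a symmetric space of non-compact type and a manifold whose adapted complex structure exists on the whole tangent bundle. The assumption holds for all the homogeneous spaces considered by Halverscheid and Iannuzzi. As an application we obtain an analogue of the Blaschke conjecture for conjugate points in imaginary time.
\end{abstract}

\maketitle

\section{Introduction}

The tangent bundle of a complete real-analytic Riemannian manifold $M$ carries, near the zero section, a unique complex structure for which the map $t+is\mapsto s\gamma'(t)$ is holomorphic for every geodesic $\gamma$ (\cite{GS}, \cite{LS}). It is called the \emph{adapted} complex structure. A basic question about a maximal domain of this structure is whether it is Stein.

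There are two classical sources of Stein maximal domains. The first consists of the compact manifolds which are \emph{entire}, meaning that the structure exists on all of $TM$ (see \cite{Sz1}, \cite{Sz2}, \cite{A} for examples). The second consists of the symmetric spaces of non-compact type. Their maximal domain is the crown domain of Akhiezer and Gindikin \cite{AG}, which is Stein by \cite{BHH}. Halverscheid and Iannuzzi \cite{HI1} described the maximal domain of every homogeneous space whose geodesics extend to entire curves of $G^\C/K^\C$. They found the first non-Stein examples, the generalized Heisenberg groups, and later further ones on $SL_2(\R)$ (\cite{HI2}). These examples rest on explicit computations, and we know of no general result telling which case occurs.

Here we show that the two classical sources are the only ones. Call $M$ \emph{regular} if its complexified geodesics can be continued up to the boundary of the maximal domain, so that this boundary is caused by conjugate points and not by singularities of the metric (see Sect.\,2). All spaces considered in \cite{HI1} are regular. Our main result is the following (Theorem \ref{main}).

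\medskip\noindent
{\it The maximal domain of a regular manifold $M$, compact or homogeneous, is Stein if and only if the universal covering of $M$ is the Riemannian product of an entire manifold and a symmetric space of non-compact type.}

\medskip
In the compact case no symmetry is assumed: the Killing fields are produced by the Stein property. For the class of \cite{HI1} it follows that an irreducible, non-symmetric space with a plane of negative curvature never has a Stein maximal domain (Corollary \ref{homogeneous}). For compact homogeneous spaces with a star-shaped maximal domain the regularity assumption is superfluous (Corollary \ref{compacthom}). We also show that a compact manifold whose first conjugate points in imaginary time occur at the same distance along all geodesics is locally symmetric of rank one (Corollary \ref{blaschke}). Compare \cite{So}, where the usual Blaschke conjecture is proved for entire manifolds.

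In the proof we show that holomorphic convexity forces the complex geodesics reaching the boundary to focus along non-compact quadrics (Sect.\,3). These quadrics are orbits of Killing fields, whose eigenvalues are controlled by a Levi form (Sect.\,4). A Lie algebra with such eigenvalues splits off a symmetric pair (Sect.\,5).

Several ideas are borrowed. The geodesic flow in imaginary time is used as in \cite{LS}, \cite{HI1} and \cite{HK}. Part of Lemma \ref{nofold} is Warner's argument on the conjugate locus \cite{Wa}, and our quadrics are analogues of the great spheres of a Blaschke manifold \cite{Be}. Detecting Killing fields by curvature invariants goes back to \cite{No}, \cite{Gr} and \cite{CO}. The Lagrangian orbits of Sect.\,5 are modelled on those of Kostant and Rallis \cite{KR}.

\section{Preliminaries}

Let $M$ be a connected, complete, real-analytic Riemannian manifold of dimension $n$, identified with the zero section of $TM$. An \emph{adapted complexification} is a domain of $TM$ containing $M$ on which a real-analytic adapted complex structure is defined. Until the end of Sect.\,5 we assume that $M$ is simply connected. We denote by $G$ its isometry group and by $\g$ the Lie algebra of its Killing fields. On $TM$ we have the energy $E(v)=|v|^2/2$, the canonical $1$-form $\theta$ and the symplectic form $\omega=-d\theta$.

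Let $X$ be an $n$-dimensional complex manifold with a non-degenerate holomorphic symmetric $2$-tensor $g$, and let $\iota:M\to X$ be a real-analytic immersion such that $\iota^*g$ is the metric of $M$. Let $U$ be the set of all $v\in TM$ for which the geodesic of $X$ with initial velocity $i\,\iota_*v$ is defined on $[0,1]$. This is a star-shaped open set, and
$$P:U\to X,\qquad P(v)=\exp(i\,\iota_*v)$$
is real-analytic. Let $\Omega$ be the component containing $M$ of the set where $DP$ is invertible. We say that $M$ is \emph{regular} if $X$ and $\iota$ can be chosen so that the closure $\overline\Omega$ of $\Omega$ in $TM$ is contained in $U$. A manifold which is not simply connected is called regular if its universal covering is. From now on $M$ is regular.

The \emph{leaf} of $v$ is the map $z=t+is\mapsto s\gamma'(t)$, where $\gamma$ is the geodesic with $\gamma'(0)=v$. Thus $v$ corresponds to $z=i$. The set of all $z$ mapped into $U$ is connected, and by the identity principle $\gamma(z):=P(s\gamma'(t))$ is a complex geodesic of $X$. Put $\xi(v)=\gamma'(i)\in T_{P(v)}X$.

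A vector $a\in T_vTM$ is the same as a Jacobi field along $\gamma$, which extends to a holomorphic Jacobi field $a(z)$. One has $DP(a)=a(i)$ and $\nabla_a\xi=a'(i)$, and we abbreviate $a'=a'(i)$. In particular $\xi:U\to TX$ is an immersion. The usual conservation laws for Jacobi fields give
\begin{equation}\label{laws}
\begin{gathered}
\omega(a,b)=g(DP\,a,b')-g(a',DP\,b),\\
g(\xi,DP\,a)=\theta(a)+i\,dE(a),\qquad g(\xi,\xi)=2E.
\end{gathered}
\end{equation}

Put $\cK_v=\ker DP_v$, an $\omega$-isotropic subspace, and let $L_v\subset T_vTM\otimes\C$ be the Lagrangian space of complex Jacobi fields vanishing at $i$. The Hermitian form $\frac i2\omega(c,\bar c)$ on $L_v$ has radical $L_v\cap\overline{L_v}=\cK_v\otimes\C$. It is positive along $M$, hence positive on $\Omega$ and semipositive on $\overline\Omega$. On $\Omega$ the complex structure $J$ pulled back by $P$ is adapted and $L_v=\{a+iJa\}$. So $\omega(a,Ja)>0$ for $a\ne0$, and by \eqref{laws} the function $E$ is strictly plurisubharmonic.

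\begin{lem}[cf. {\cite[Prop.\,3.1]{HI1}}]\label{largest}
The domain $\Omega$ contains every adapted complexification. In particular it is $G$-invariant.
\end{lem}

\begin{proof}
Otherwise some adapted complexification $(\Omega',J')$ contains a path from $M$ which first leaves $\Omega$ at a point $v\in\partial\Omega\subset U$. By the identity principle $J'=J$ along this path and $P$ is $J'$-holomorphic near $v$. The symmetric form $\omega(\cdot,J'\cdot)$ is semipositive and non-degenerate at $v$, hence positive. But it vanishes on the isotropic, $J'$-invariant subspace $\cK_v\ne0$.
\end{proof}

\begin{lem}\label{hopf}
Let $v\in\partial\Omega$ and $0\ne b\in\cK_v$.

{\rm(i)} The leaf of $v$ maps no neighbourhood of $i$ into $\overline\Omega$.

{\rm(ii)} If it maps into $\overline\Omega$ a disc having $i$ on its boundary, with inner normal $\lambda\in\C$ at $i$, then $g(b',b')$ is a positive multiple of $i/\lambda$.
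\end{lem}

\begin{proof}
Choose a real Lagrangian space of Jacobi fields whose complexification is complementary to $L_v$. For $z$ near $i$ this complexification contains a unique $l_z$ such that $c_z=b+l_z$ vanishes at $z$, and $l_z$ is holomorphic in $z$. The function
$$u(z)=\tfrac i2\,\omega(c_z,\bar c_z)=\Im\omega(b,l_z)$$
is harmonic, vanishes at $i$, and is non-negative at the points mapped into $\overline\Omega$. If it vanishes at such a point, then $P$ is singular there. The singular points of $P$ are nowhere dense in the leaf, since they form an analytic set missing the real axis. So (i) follows from the minimum principle.

Differentiating $c_z(z)=0$ shows that $dl_z/dz$, at $z=i$, is a Jacobi field with value $-b'$ at $i$. Hence $du_i(\lambda)=\Im(\lambda g(b',b'))$. By Hopf's lemma the gradient of $u$ at $i$ is a positive multiple of the inner normal, which is (ii).
\end{proof}

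By (i), $\partial\Omega$ disconnects every small ball centred on it. It lies in the analytic set $\{\det DP=0\}$. Therefore, near each point of a dense open subset of $\partial\Omega$, this analytic set is a smooth hypersurface $\Sigma\subset\partial\Omega$ and $\Omega$ is one side of it. No open piece of $\Sigma$ is a union of pieces of leaves. We call $v\in\Sigma$ \emph{generic} if the leaves are transversal to $\Sigma$ at $v$, if $v$ avoids the analytic sets in the proof of Lemma \ref{generic}, and if the finitely many ranks and signatures occurring below are constant on $\Sigma$ near $v$. Generic points are dense in $\partial\Omega$.

A Killing field $A\in\g$ extends to a germ of holomorphic Killing field on $X$. Such germs continue along paths, as they are the parallel sections of a linear connection (\cite{No}). Continuing along $s\mapsto\exp(is\,\iota_*v)$, we let $\g^\C$ act near $x=P(v)$. If $A_v\in T_vTM$ denotes the value of the lift of $A$ to $TM$, then $DP(A_v)=A(x)$ and $(A_v)'=\nabla_\xi A$. The isotropy algebra
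$$\fk=\{D\in\g^\C: D(x)=0\}$$
acts faithfully on $T_xX$ by $Du=-\nabla_uD$, and $D(A(x))=[D,A](x)$.

Every $O(n)$-invariant polynomial $f$ in a tangent vector and in $R,\nabla R,\dots,\nabla^mR$, where $R$ is the curvature tensor, defines a function $f_M$ on $TM$. It also defines a holomorphic function $f_X$ on $TX$, polynomial on the fibres. Put $f^\sharp=f_X\circ\xi$. By the identity principle $f^\sharp$ is $G$-invariant on $\overline\Omega$. The same holds for the spaces $L_v$ and $\cK_v$ and for the quadratic form $g(a',a')$.

\begin{lem}\label{generic}
Let $v\in\partial\Omega$ be generic and $x=P(v)$.

{\rm(i)} The algebra $\fk$ is conjugate by an inner automorphism of $\g^\C$ to $\fk_0^\C$, where $\fk_0$ is the isotropy algebra of a point of $M$ whose orbit has maximal dimension. It contains no non-zero ideal of $\g^\C$. The $\fk$-module $T_xX$ is the sum of $\g^\C(x)\cong\g^\C/\fk$ and a trivial module.

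{\rm(ii)} A vector of $T_vTM$ annihilated by all the $df^\sharp$ is of the form $A_v$ with $A\in\g$.
\end{lem}

\begin{proof}
Consider a proper analytic subset of $U\setminus M$ which meets each leaf not contained in it in a discrete set. It contains no open piece of $\Sigma$, since otherwise it would contain an open set of leaves.

(i) Let $d$ be the maximal orbit dimension in $M$. By continuation, the local orbits of $\g^\C$ have dimension at most $d$. The functions $g(A,A')$, for $A,A'\in\g$, are holomorphic on the leaves. So we may assume that this bilinear form has rank $d$ at $x$, and hence at all points of the leaf outside a discrete set.

At such a point $y$ the space $\g^\C(y)$ is non-degenerate of dimension $d$, and the isotropy algebras form a vector bundle near $y$. Differentiating the identity $D_y(y)=0$ for a section of this bundle gives $\fk_y\,T_yX\subset\g^\C(y)$. So $\fk_y$ acts trivially on the normal space of the orbit and vanishes on its image under $\exp_y$. Thus the conjugacy class of $\fk_y$ is locally constant, and we can join $x$ to a real point inside the leaf. An ideal contained in $\fk$ vanishes near $x$, hence is zero.

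(ii) The functions $f_M$ separate the $G$-orbits in $TM$. Indeed, if they agree at two vectors, then by compactness of $O(n)$ some linear isometry matches these vectors and all the $\nabla^mR$. It extends to an isometry of $M$ (\cite[Ch.\,VI]{KN}).

Choose $f_1,\dots,f_N$, homogeneous in the tangent vector, such that the $d(f_j)_M$ are independent at some point and $N$ is maximal. Near that point all $f_M$ are constant on the fibres of $((f_j)_M)$. So these fibres lie in orbits, and the maximal orbit dimension in $TM$ is $2n-N$.

Along a leaf the dimension of the orbits is constant. Up to powers of $s$, the $df_j^\sharp$ are linear forms on the Jacobi fields which depend holomorphically on $z$ and equal $d(f_j)_M$ for real $z$. So we may assume that at $v$ they are independent over $\C$ and that the orbit of $v$ has dimension $2n-N$. Their common kernel is then the complexified tangent space of the orbit.
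\end{proof}

\section{The boundary of a holomorphically convex maximal domain}

In this section and the next, $M/G$ is compact and $\Omega$ is holomorphically convex. We fix a generic point $v\in\Sigma\subset\partial\Omega$ and put $x=P(v)$, $T=T_xX$ and $k=\dim\cK_v$. Let $\lambda$ be the inner unit normal at $i$ of the part of the leaf lying in $\Omega$, and put $\kappa=i/\lambda$. By Lemma \ref{hopf},
\begin{equation}\label{phase}
\kappa^{-1}g(b',b')>0\qquad\text{for }0\ne b\in\cK_v .
\end{equation}

\begin{lem}\label{nofold}
The space $\cK_v$ is tangent to $\Sigma$.
\end{lem}

\begin{proof}
Let $r$ be a defining function of $\Sigma$, positive on $\Omega$. Extend $0\ne b\in\cK_v$ to a vector field $\tilde b$ with values in $\cK$ along $\Sigma$. In local coordinates of $X$ one has $DP(\tilde b)=r\beta$. Differentiating along the leaf shows that $\beta(v)$ is a non-zero multiple of $\lambda b'$ modulo the image of $DP_v$. By \eqref{laws} the form $\Im g(\cdot,b')$ vanishes on this image, while $\Im g(\lambda b',b')>0$. So $\beta(v)$ is not in the image of $DP_v$.

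Suppose that $dr(a)=1$ for some $a\in\cK_v$. If $k\ge2$, take $b$ tangent to $\Sigma$. Then at $v$
$$\beta=\tilde a(DP\,\tilde b)-\tilde b(DP\,\tilde a)=DP[\tilde a,\tilde b],$$
which is impossible. So $k=1$, and the case $b=a$ shows that $P$ has a fold at $v$.

Thus $P$ maps the part of $\Omega$ near $v$ biholomorphically onto one side $\{d>0\}$ of a smooth real hypersurface, and $d\circ P$ is $r^2$ times a positive function. The function $d(\gamma(z))$ has zero differential and positive Laplacian at $i$. Hence $\xi(v)$ is a complex tangent vector on which the Levi form of $d$ is positive. By Levi's theorem every holomorphic function on $\Omega$ stays bounded near $v$. This contradicts holomorphic convexity.
\end{proof}

Consequently $P$ maps a neighbourhood of $v$ in $\Sigma$ submersively onto a real-analytic submanifold $S\subset X$ of real codimension $k+1$. By \eqref{laws} the energy is constant on the fibres, so $E|_\Sigma=e\circ P$ for a function $e$ on $S$. Define
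$$\cA=\{\zeta\in T:\ \Im g(\zeta,\cdot)=de\ \text{ on }T_xS\},$$
$$N=\{\eta\in T:\ \Im g(\eta,\cdot)=0\ \text{ on }T_xS\}.$$
Then $\cA$ is a real affine space of dimension $k+1$, parallel to $N$. Put $q(\zeta)=\kappa^{-1}(g(\zeta,\zeta)-2e(x))$ for $\zeta\in\cA$, and $Q=\kappa^{-1}g|_N$.

\begin{lem}\label{quadric}
The functions $q$ and $Q$ are real. The component $F$ of $\{q=0\}$ through $\xi(v)$ is an ellipsoid, an elliptic paraboloid or one sheet of a two-sheeted hyperboloid, and $Q$ is positive definite on its tangent spaces. Moreover $N\cap iN=0$.
\end{lem}

\begin{proof}
By \eqref{laws}, $\xi$ maps the fibre of $P|_\Sigma$ through $v$ onto a hypersurface of $\cA$ on which $q=0$. Its tangent space at $\xi(v)$ is $\{b':b\in\cK_v\}$. For a curve $\zeta(t)$ in this hypersurface with velocity $b'\ne0$ at $\xi(v)$, \eqref{phase} gives
$$dq(\zeta'')=-2\kappa^{-1}g(b',b')<0 .$$
So $dq$ is real and non-zero at $\xi(v)$, and the second fundamental form is definite. Hence the polynomial $\Re q$ is irreducible and $\Im q$ is a constant multiple of it. The constant is zero because $dq$ is real at $\xi(v)$.

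The form $Q$ is positive definite on a hyperplane of $N$. So it is definite, semidefinite with a one-dimensional radical, or Lorentzian, and this gives the three cases. Finally $N\cap iN$ lies in the radical of $Q$ and has even dimension.
\end{proof}

So far only a small piece of $F$ is known to come from $\partial\Omega$. In order to reach all of $F$ we build a local model of $P$. Near $F$, the union of the quadrics $F_y$, $y\in S$, is a real-analytic manifold $\widehat\Sigma\subset TX$ of dimension $2n-1$. For $\zeta\in TX$ and $z$ near $i$, let $\zeta\cdot z$ be $\Im z$ times the velocity at time $z-i$ of the complex geodesic with initial velocity $\zeta$. Then $\xi(w)\cdot z$ is the value of $\xi$ at the point $z$ of the leaf of $w$.

On a connected neighbourhood $\Lambda$ of $F\times\{0\}$ in $\widehat\Sigma\times\R$ define
$$\Psi(\zeta,s)=\zeta\cdot(i+s\lambda),$$
and let $\Pi(\zeta,s)\in X$ be the base point of this vector. Identify $T/T_xS$ with $N^*$ by means of $\Im g$. For $\zeta\in F$, the component of $\Pi(\zeta,s)$ normal to $S$ is
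\begin{equation}\label{polar}
\tfrac s2\,dq_\zeta+O(s^2).
\end{equation}
Since $Q$ is definite on $T_\zeta F=\ker dq_\zeta$, the Jacobian of $\Pi$ is $s^k$ times a non-vanishing function, and $\Psi$ is an immersion, once $\Lambda$ is small enough.

Call $w\in\partial\Omega$ a \emph{lift} of $\zeta\in F$ if there is a germ of analytic diffeomorphism $\chi:(\Lambda,(\zeta,0))\to(TM,w)$ with $\xi\circ\chi=\Psi$. In that case the singular set of $P$ near $w$ is $\chi(\{s=0\})$. By Lemma \ref{hopf} this set lies in $\partial\Omega$, and $\Omega$ is the side $s>0$. The point $v$ is a lift of $\xi(v)$.

\begin{lem}\label{lift}
Every path $\zeta(t)$, $0\le t\le1$, in $F$ starting at $\xi(v)$ has a path of lifts $w(t)$ starting at $v$.
\end{lem}

\begin{proof}
We may assume that the path is smooth. Lifts continue locally, so suppose that $w(t)$ is defined for $t<t_1$. Note that $E(w(t))=e(x)$.

The vector fields generating the local action $\zeta\mapsto\zeta\cdot z$ are tangent to $\Psi(\Lambda)$ near $\xi(v)$, hence everywhere by analyticity. So this action is defined on $\Lambda$. As in \eqref{polar}, its orbits through points of $F$ cross $\{s=0\}$ transversally, with inner normal $\lambda$. By compactness of $[0,1]$ there is one open disc $\Delta\subset\C$, with $i\in\partial\Delta$ and inner normal $\lambda$, such that $\zeta(t)\cdot\Delta\subset\{s>0\}$ for all $t$.

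Let $t<t_1$ and follow the leaf of $w(t)$ along a segment from $i$ into $\Delta$. As long as it stays in $U$, the germ of $P$ is equivalent to the corresponding germ of $\Pi$, so it is non-singular. Since $\partial\Omega\subset U$ consists of singular points, this leaf maps $\Delta$ into $\Omega$.

Now consider the pairs $(w,b)$ such that $w\in\partial\Omega$, $E(w)=e(x)$, the leaf of $w$ maps $\Delta$ into $\overline\Omega$, and $b\in\cK_w$ is a unit vector for the Sasaki metric. They form a closed $G$-invariant set, which is compact modulo $G$. The continuous invariant function $|g(b',b')|$ is positive on it by Lemma \ref{hopf}. So it is bounded below by some $c>0$, and
$$c\,|\dot w(t)|^2\le|g(\dot\zeta(t),\dot\zeta(t))| .$$
Therefore $w(t)$ converges to a point $w_1\in\partial\Omega$ as $t\to t_1$. The images of the germs of $\xi$ at $w_1$ and of $\Psi$ at $(\zeta(t_1),0)$ are analytic submanifolds which agree near $\zeta(t)$ for $t<t_1$ close to $t_1$. Hence they agree, and $w_1$ is a lift of $\zeta(t_1)$.
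\end{proof}

\begin{lem}\label{noellipsoid}
The quadric $F$ is not an ellipsoid.
\end{lem}

\begin{proof}
Since $N\cap iN=0$, there are holomorphic coordinates $w_0,\dots,w_{n-1}$ centred at $x$ in which $S=\{y_0=\dots=y_k=0\}$, with $y_j=\Im w_j+O(|w|^2)$.

If $F$ is an ellipsoid, then by \eqref{polar} the map $\Pi|_{\{s>0\}}$ is a system of polar coordinates around $S$. For a suitable small neighbourhood $W$ of $x$, the set $W'=W\setminus\{y_0=0,\ y_1\le0\}$ is simply connected. By Lemma \ref{lift}, $P$ has a holomorphic right inverse $W'\to\Omega$, under which points tending to $x$ tend to $\partial\Omega$. (For $k=1$ only a compact part of the universal covering of $F$ is involved.)

Consider the discs
$$\phi_\varepsilon(\tau)=(\tau,\ i(C\tau^2+\varepsilon),\ 0,\dots,0),\qquad|\tau|\le\delta,\quad0\le\varepsilon\le\varepsilon_0,$$
where $C$ is large and $\delta,\varepsilon_0$ are then chosen small. Where $y_0=0$ one has $\Im\tau=O(|\tau|^2+\varepsilon^2)$, hence $y_1>0$ unless $\tau=\varepsilon=0$. So for $\varepsilon>0$ the discs lift to $\Omega$. Their boundaries stay in a compact subset of $\Omega$ while their centres tend to $\partial\Omega$. This contradicts holomorphic convexity.
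\end{proof}

Thus $(F,Q)$ is a Euclidean space or a real hyperbolic space. Let $\h=\g\cap\fk$ be the algebra of real Killing fields vanishing at $x$. The flows of $\g$ preserve $\partial\Omega$ and $E$, so they are tangent to $S$ and preserve $e$. Hence the linear group generated by $\h$ preserves $\cA$, $N$ and $F$.

\begin{prop}\label{killing}
This group acts transitively on $F$. An element of $\h$ annihilating a point of $F$ lies in the isotropy algebra of a point of $M$.
\end{prop}

\begin{proof}
If $w$ is a lift of $\zeta\in F$, then $f_X(\zeta)=f^\sharp(w)$. The set $\partial\Omega\cap\{E=e(x)\}$ is compact modulo $G$, so the polynomial $f_X$ is bounded on $F$. Any two points of $F$ lie on a parabola or on a branch of a hyperbola in $F$, and a bounded polynomial on such a curve is constant. So $f_X$ is constant on $F$.

It follows that all the $df^\sharp$ vanish on $\cK_v$. By Lemma \ref{generic}, every $b\in\cK_v$ is of the form $A_v$, and then $A\in\h$ and $b'=-A\xi(v)$. So the orbit of $\xi(v)$ is open in $F$. An open orbit of a group of isometries is also closed, which gives transitivity. Finally, if $A\in\h$ and $A\zeta=0$, then $A_w=0$ for a lift $w$ of $\zeta$, because $\xi$ is an immersion.
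\end{proof}

\section{Killing fields vanishing at the boundary}

We keep the notation of Sect.\,3 and write $\xi$ for $\xi(v)$. An element $D\in\fk$ is called elliptic, hyperbolic or nilpotent if $\ad D$ is diagonalizable with imaginary eigenvalues, diagonalizable with real eigenvalues, or nilpotent. By Lemma \ref{generic} it then acts in the same way on $T$. Moreover $\fk$ is reductive, acts completely reducibly on $\g^\C$ and $T$, and contains the three Jordan components of each of its elements. By Proposition \ref{killing}, an element of $\h$ annihilating a point of $F$ is elliptic.

Let $T^c=T_xS\cap iT_xS$. This is the $g$-orthogonal space of $N$. For $D=A+iB\in\fk$ with $A,B\in\g$ one has $B(x)=iA(x)$. So
$$\psi(D):=A(x)=\tfrac12\overline D(x)$$
defines an antilinear, $\h$-equivariant map $\psi:\fk\to T^c$ with kernel $\h^\C$.

Let $w$ be a lift of $\zeta\in F$. For $u\in T^c$ choose $a_1,a_2\in T_w\partial\Omega$ with $DP\,a_1=u$ and $DP\,a_2=iu$. Then $c_u=a_1+ia_2$ lies in $L_w$ and is well defined modulo $\cK_w\otimes\C$. Therefore
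$$\ell_\zeta(u_1,u_2)=\tfrac i2\,\omega(c_{u_1},\bar c_{u_2})$$
is a positive definite Hermitian form on $T^c$, linear in $u_2$. We write $\ell_\zeta(u)=\ell_\zeta(u,u)$.

\begin{lem}\label{levi}
{\rm(i)} The form $\ell_\zeta$ depends affinely on $\zeta$, and for $Z\in\h$ one has $\ell_{e^Z\zeta}(e^Zu)=\ell_\zeta(u)$. We denote by $\ell_\eta$, $\eta\in N$, its linear part.

{\rm(ii)} For $D\in\fk$ and $u\in T^c$ one has $\ell_\zeta(\psi D,u)=i\,g(D\zeta,u)$, and hence $\ell_\eta(\psi D,u)=i\,g(D\eta,u)$.

{\rm(iii)} For $Z\in\h$ one has $ZT^c\subset\psi(\fk)$.

{\rm(iv)} The algebra $\h$ contains the three Jordan components of each of its elements.
\end{lem}

\begin{proof}
(i) Extend $\zeta$ to a section of $\widehat\Sigma\to S$, and $u$ to a complex tangent vector field of $S$. Put $\hat u=iu$. Taking real parts in \eqref{laws} gives
\begin{align*}
\ell_\zeta(u)=\omega(a_1,a_2)&=\Im g(\nabla_u\zeta,u)+\Im g(\nabla_{\hat u}\zeta,\hat u)\\
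&=u(ue)+\hat u(\hat ue)-\Im g(\zeta,\nabla_uu+\nabla_{\hat u}\hat u).
\end{align*}
The last expression is affine in $\zeta$, and it is invariant under holomorphic isometries preserving $S$ and $e$.

(ii) We may take $c_{\psi D}=D_w$. As a Jacobi field, $D_w$ has value $0$ and derivative $-D\zeta$ at $i$, while $\bar c_u$ has value $2u$. Now use \eqref{laws}.

(iii) Since $v$ is generic, $Z$ extends to a section $Z_y\in\h_y$ over $S$. Differentiating $Z_y(y)=0$ gives $(\partial_uZ)(x)=Zu$ for $u\in T_xS$. So for $u\in T^c$,
\begin{equation}\label{Du}
D_u:=\partial_uZ+i\,\partial_{iu}Z\in\fk,\qquad\psi(D_u)=Zu .
\end{equation}

(iv) Let $D\in\fk$ be a Jordan component of $Z\in\h$. Then $\ad D$ is a real operator, so $\ad\overline D=\ad D$ and $[D,\overline D]=0$. By (ii),
$$\ell_\xi(\psi D)=-\tfrac i2\,g(\xi,[D,\overline D](x))=0 .$$
Thus $D\in\h^\C$ and $\overline D\in\fk$. Since $\ad$ is injective on $\fk$, we get $\overline D=D$.
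\end{proof}

\begin{lem}\label{hyperbolic}
The algebra $\h$ contains a non-zero hyperbolic element.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{levi}\,(iv) and \cite[Ch.\,VII, \S5]{Bo}, $\h$ is the semidirect sum of an ideal $\fn$ of nilpotent elements and a subalgebra acting completely reducibly. The latter consists of elliptic elements. So it generates a relatively compact group, which has a fixed point in $F$. Hence $\exp\fn$ is transitive on $F$, and $Z\mapsto Z\xi$ maps $\fn$ isomorphically onto $T_\xi F$.

A unipotent group fixes a non-zero vector of $N$, so it cannot be transitive on a hyperboloid. Thus $F$ is a paraboloid. Let $\R\eta$ be the radical of $Q$. Then $g(\xi,\eta)\ne0$, which gives $\h\eta=0$. Also $\fn N\subset\R\eta$, because $Q$ is definite on $N/\R\eta$.

Let $0\ne Z\in\fn$ and $b=Z\xi$. Since $g(Z^2\xi,\xi)=-g(b,b)\ne0$, we have $Zb=c\eta$ with $c\ne0$. By Lemma \ref{levi}\,(i),
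$$\ell_\xi(e^{-tZ}u)=\ell_\xi(u)+t\,\ell_b(u)+\tfrac c2\,t^2\,\ell_\eta(u).$$
Hence $Z^2=0$ on $T^c$, and the kernel $T^0$ of $Z$ on $T^c$ is the radical of $\ell_\eta$. In particular $T^0$ does not depend on $Z$.

\medskip\noindent
{\it Claim.} After moving $v$ slightly in $\Sigma$, a vector $u\in T^c$ satisfies $g(\fk\eta,u)=0$ if and only if $u\in T^0$.

\medskip\noindent
{\it Proof of the claim.} All nearby quadrics $F_y$ are paraboloids. A hyperbolic element of $\h_y$ has only the eigenvalue $0$ on the span of a paraboloid, so it annihilates $F_y$ and is zero. Therefore the Killing form of $\g$ is negative semidefinite on $\h_y$, with radical $\fn_y$ of dimension $k$. Choose a nowhere vanishing analytic section $Z_y\in\fn_y$, and move $v$ so that the Jordan type of $\ad Z_y$ is constant near $x$.

Then the element $D_u$ of \eqref{Du} satisfies $\ad D_u\in[\ad Z,\mathfrak{gl}(\g^\C)]$. Since $\ad\fk$ has a $\fk$-invariant complement in $\mathfrak{gl}(\g^\C)$, we get $D_u=[Z,D]$ for some $D\in\fk$. Hence $Zu=Z\psi(D)$, which shows that $T^c=\psi(\fk)+T^0$. The claim now follows from Lemma \ref{levi}\,(ii).

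\medskip
The space $T$ is the orthogonal sum of three $Z$-invariant subspaces:
$$\operatorname{span}_\C(\xi,b,\eta),\qquad(T_\xi F\cap b^\perp)\otimes\C,\qquad T^c\cap\xi^\perp .$$
On the first, $Z$ has a single Jordan block. On the second $Z=0$, and on the third $Z^2=0$. Complete $Z$ to an $\mathfrak{sl}_2$-triple $(Z,H,Z^-)$ in $\fk$, normalized by $[H,Z]=Z$. Denote by $T_\alpha$ and $\fk_\alpha$ the eigenspaces of $H$. The eigenvalues on $T$ lie in $\{0,\pm\frac12,\pm1\}$, and
$$T_1=\C\eta,\qquad T_{\ge1/2}=(T_{\ge0})^\perp\subset T^0,\qquad T_{\ge0}=N+iN+T^0,\qquad T_{\ge-1/2}=\eta^\perp .$$
This filtration does not depend on $Z$, so every element of $\fn$ raises it by $1$.

By the claim, $\fk\eta\subset T_{\ge0}$. A skew-symmetric map of degree $-\frac32$ is determined by its value on $\eta$, so $\fk_{-3/2}=0$ and hence $\fk_{3/2}=0$. There are no skew-symmetric maps of degree $2$. Thus $\fn\subset\fk_1$, and $\fk_{1/2}$ commutes with $Z$.

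Write $\xi=\sum\xi_\alpha$, where $\xi_{-1}\ne0$. Choose a maximal compact subalgebra of $\fk$ containing $iH$, and a real form of $T$, invariant under it, on which $g$ is positive definite. Conjugation with respect to this real form exchanges $\fk_{1/2}\xi_{-1}$ and $\fk_{-1/2}\eta$. So $g$ pairs these two spaces non-degenerately. Conjugating the triple by a suitable element of $\exp\fk_{1/2}$, we may therefore assume that $u:=\xi_{-1/2}$ is orthogonal to $\fk_{-1/2}\eta$. Then $u$ is orthogonal to $\fk\eta$.

For $A\in\fn$ we have $g(u,A\xi)=g(u,Au)=0$. Since $N=\fn\xi+\R\eta$, this gives $u\in T^c$. By the claim $u\in T^0\subset T_{\ge0}$, so $u=0$. It follows that
$$b=Z\xi_{-1}+Z\xi_0\in\C Z^-\eta+\C\eta\subset\fk\eta .$$

Write $b=D\eta$ with $D\in\fk$. As $b$ is orthogonal to $T^c$, Lemma \ref{levi}\,(ii) gives $\psi D\in T^0$. Hence $\psi[Z,D]=Z\psi D=0$, that is, $[Z,D]\in\h^\C$. But $\h^\C$ annihilates $\eta$, whereas $[Z,D]\eta=Zb\ne0$. This is a contradiction.
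\end{proof}

\begin{prop}\label{weights}
There are a hyperbolic element $Z\in\g\cap\fk$ and a non-zero real linear form $\mu$ on $\g$, with $\mu(\fk)=0$ and $\mu\circ\ad Z=\mu$, such that:

{\rm(a)} the largest eigenvalue of $Z$ on $\g^\C/\fk$ is $1$, and it is simple;

{\rm(b)} if $A\in\g^\C$ is an eigenvector of $\ad Z$ with positive eigenvalue and $\mu([\fk,A])=0$, then $A\in\fk$.
\end{prop}

\begin{proof}
Let $0\ne Z\in\h$ be hyperbolic. It annihilates no point of $F$. So $F$ is a hyperboloid and $Z$ acts on $N$ as a Lorentz boost. After rescaling, its non-zero eigenvalues on $N$ are $\pm1$, both simple, and there is $\zeta\in F$ with
$$e^{tZ}\zeta=\zeta_0+e^t\eta_++e^{-t}\eta_-,\qquad\eta_\pm\in N,\quad Z\eta_\pm=\pm\eta_\pm .$$
Moreover $T=(N+iN)\oplus T^c$. If $0\ne u\in T^c$ and $Zu=\alpha u$, Lemma \ref{levi}\,(i) gives
$$e^{-2\alpha t}\ell_\zeta(u)=\ell_{\zeta_0}(u)+e^t\ell_{\eta_+}(u)+e^{-t}\ell_{\eta_-}(u).$$
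Hence $\alpha\in\{0,\pm\frac12\}$, and $\ell_{\eta_-}(u)>0$ if $\alpha=\frac12$. Together with Lemma \ref{generic}\,(i) this proves (a).

Put $\mu(A)=g(\eta_-,A(x))$. This form is real on $\g$, because $\g(x)\subset T_xS$. It is non-zero, because $\eta_+\in\g^\C(x)$. Clearly $\mu(\fk)=0$ and $\mu\circ\ad Z=\mu$.

For (b), let $A\notin\fk$ have eigenvalue $\alpha>0$. If $\alpha=1$, then $\mu([Z,A])=\mu(A)\ne0$. If $\alpha=\frac12$, then $u=A(x)$ lies in $ZT^c$. So $u=\psi D$ for some $D\in\fk$, by Lemma \ref{levi}\,(iii), and
$$0\ne\ell_{\eta_-}(\psi D,u)=i\,g(D\eta_-,u)=-i\,\mu([D,A]).\qedhere$$
\end{proof}

\section{A splitting criterion}

This section is purely algebraic. By Lemma \ref{generic} we have $\fk=\sigma(\fk_0^\C)$ for an inner automorphism $\sigma$ of $\g^\C$. The algebra $\ad\fk_0$ generates a compact group $K_0$, and $\fk$ contains no non-zero ideal of $\g^\C$. Let $G^\C$ be the group of inner automorphisms of $\g^\C$, and let $K^\C=\sigma K_0^\C\sigma^{-1}$.

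\begin{prop}\label{split}
Let $Z$ and $\mu$ be as in Proposition \ref{weights}. Then $Z$ lies in a non-compact simple ideal $\fs$ of $\g$, and $\fs$ has a Cartan decomposition $\fs=\fu\oplus\fp$ with $\fu\subset\fk_0$.
\end{prop}

\begin{proof}
Denote by $\g_\alpha\subset\g^\C$ the eigenspaces of $\ad Z$. We use the coadjoint action and the symplectic form $\mu([\cdot,\cdot])$ on $\g^\C\mu$.

By (a), $\C\mu$ is the lowest eigenspace of $Z$ in the annihilator of $\fk$. So it is stable under the parabolic subalgebra $\fk\cap\g_{\le0}$ of $\fk$. Being a one-dimensional eigenspace, it generates an irreducible $\fk$-module.

\medskip\noindent
{\it Step 1: $\fk\mu$ is Lagrangian in $\g^\C\mu$.}
It is isotropic since $\mu(\fk)=0$. Let $A\in\g_\alpha$ satisfy $\mu([\fk,A])=0$. We must show that $A\mu\in\fk\mu$. For $\alpha>0$ this is (b). In general $A$ pairs only with $\g_{1-\alpha}$. For $\alpha<0$ this space lies in $\fk$, so $A\mu=0$. For $\alpha=0$, the space $\fk\cap\g_1$ is a hyperplane of $\g_1$ and $Z\mu\ne0$, so $A\mu$ is a multiple of $Z\mu$.

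\medskip\noindent
{\it Step 2: $\mu$ vanishes on the radical $\fr$ of $\g$.}
Otherwise let $\fa$ be the last term of the derived series of $\fr$ on which $\mu$ does not vanish, and put $\nu=\mu|_\fa$. The space $\fa^\C\mu$ is isotropic and has the same dimension as $\g^\C\nu$. Restriction to $\fa^\C$ is injective on the irreducible module generated by $\mu$. So by Step 1,
$$\dim\g^\C\nu\le\dim\fk\mu=\dim\fk\nu .$$
Therefore, in the projective space of $(\fa^\C)^*$, the compact orbit $K^\C[\nu]$ is open in $G^\C[\nu]$, and the two orbits coincide.

Conjugating by $\sigma$, we see that $K_0^\C$ is transitive on this flag manifold, and hence so is $K_0$. Since $\nu$ is real, all points of the flag manifold are real, so it is a single point. The compact connected group $K_0$ acts trivially on $\R\nu$. As $\C\nu$ is $G^\C$-stable, also $\fk\nu=0$. This contradicts $Z\nu\ne0$.

\medskip\noindent
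{\it Step 3: $\mu$ comes from one non-compact simple factor.}
Put $\fl=\g/\fr$ and let $\bar\fk$ be the image of $\fk$ in $\fl^\C$. Under the Killing form of $\fl$, the form $\mu$ corresponds to a real element $m\ne0$ with $[Z,m]=-m$.

Choose a Cartan decomposition $\fl=\fu_\fl\oplus\bigoplus_j\fp_j$ such that $\fu_\fl$ contains the image of $\fk_0$. Here $j$ runs through the non-compact simple factors. Denote by a prime the image of a complexified subspace under $\sigma$, so that $\bar\fk\subset\fu_\fl'$. The components of $m$ in $\fu'_\fl$ and in the $\fp_j'$ are orthogonal to $\bar\fk$ and have eigenvalue $-1$. By (a) only one of them is non-zero.

Suppose that $m\in\fu_\fl'$. Then $[\bar\fk,m]$ is isotropic in the symplectic space $[\fu'_\fl,m]$, and Step 1 gives
$$\dim[\fu_\fl',m]\ge2\dim[\bar\fk,m]=\dim[\fl^\C,m].$$
So $m$ commutes with all the $\fp'_j$ and lies in the sum of the compact factors. There the real element $Z$ has only imaginary eigenvalues, a contradiction.

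Thus $m\in\fp'$ for one non-compact simple factor $\fs=\fu\oplus\fp$ of $\fl$.

\medskip\noindent
{\it Step 4: $\fs$ is an ideal of $\g$.}
Let $\fj$ be the kernel of $\g\to\fs$, and let $\fq\subset\g^\C$ be the preimage of $\fu'$. This is a subalgebra containing $\fk$ and $\fj^\C$, and $\mu(\fq)=0$. By (b), $Z$ has no positive eigenvalue on $\fq/\fk$. Up to $\sigma$, this module is the complexification of a real $K_0$-module, so it is self-dual. Hence $Z$ acts trivially on it.

Let $\fc$ be the ideal of all elements of $\fk$ acting trivially on $\fq/\fk$. Then $\fc\cap\fj^\C$ acts trivially on $\g^\C/\fk$. By complete reducibility it is an ideal of $\g^\C$, hence zero. Now $\fj^\C$ is the sum of $\fj^\C\cap\fk$ and a submodule isomorphic to one of $\fq/\fk$. It follows that $\fc$ centralizes $\fj^\C$.

In particular the centralizer of $\fj$ in $\g$ is an ideal containing $Z$, whose image in $\fs$ is non-zero. So this centralizer is a central extension of $\fs$, and we may write $\g=\fs\oplus\fj$ as a sum of ideals. The $\fj^\C$-components of elements of $\fc$ are central in $\g^\C$. Write $Z=Z_\fs+C$, with $Z_\fs\in\fu'$ and $C\in\g$ central.

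\medskip\noindent
{\it Step 5: $\fu\subset\fk_0$ and $C=0$.}
The projection of $\fc$ to $\fu'$ acts trivially on $\fu'$ modulo the projection of $\fk$. So it is an ideal of $\fu'$, and it contains $Z_\fs$. A simple ideal of $\fu'$ not contained in it commutes with $Z$. It then preserves the line $\C m$, so it annihilates $m$ and the $\fu'$-module generated by $m$. This module is $\fp'$ or, if $\fs$ is of Hermitian type, one of the two irreducible summands $\fp^\pm$ of $\fp'$. Since $[\fu',\fu']$ acts faithfully on it, no such simple ideal exists. Hence
$$[\fu',\fu']=[\fc,\fc]\subset\fk .$$

If $\fs$ is not of Hermitian type, then $\fu'\subset\fk$. So $C\in\fk$, and $C=0$ because it spans an ideal.

In the Hermitian case, say $m\in\fp^+$. Then $\mu$ vanishes on the $\fk$-module $\fp^+$, so by (b) $Z$ has no positive eigenvalue on $\fp^+$. Its trace on $\fp^+$ is therefore real and negative. Let $I$ span the centre of $\fu$. It acts on $\fp^+$ by a non-zero imaginary scalar, after conjugation by $\sigma$. Hence $Z_\fs\equiv it\,\sigma(I)$ modulo $[\fu',\fu']$, with $t$ real and non-zero. It follows that $itI+C\in\fk_0^\C$. Taking real and imaginary parts gives $I,C\in\fk_0$, and again $C=0$.
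\end{proof}

\section{A characterization of Stein maximal domains}

We no longer assume that $M$ is simply connected. If $M$ is regular, then by Lemma \ref{largest} the domain $\Omega$ of its universal covering $\widetilde M$ descends to a domain $\Omega_M\subset TM$. It contains every adapted complexification of $M$.

\begin{theorem}\label{main}
Let $M$ be a regular real-analytic Riemannian manifold which is compact, or homogeneous, or simply connected with a cocompact group of isometries. The following conditions are equivalent.

{\rm(i)} $\Omega_M$ is holomorphically convex.

{\rm(ii)} $\Omega_M$ is Stein.

{\rm(iii)} $\widetilde M$ is a Riemannian product $B\times Y$, where $B$ is entire and $Y$ is a symmetric space of non-compact type. Either factor may be a point.

In this case $\Omega=TB\times\Xi$, where $\Xi\subset TY$ is the crown domain of $Y$.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent because $E$ is strictly plurisubharmonic.

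Assume (ii). The covering $\Omega$ of $\Omega_M$ is Stein (\cite{St}), so the previous sections apply to $\widetilde M$. Let $\fs_1,\dots,\fs_l$ be all the non-compact simple ideals of $\g$ whose isotropy algebra at every point is maximal compactly embedded. The ideal $\fs$ of Proposition \ref{split} is one of them. Indeed its isotropy algebras are compactly embedded. They have the dimension of $\fu$ on an open set, by Lemma \ref{generic}\,(i) and its proof, hence at least this dimension everywhere by analyticity. We have thus proved:

\medskip\noindent
$(*)$ {\it For every generic $v\in\partial\Omega$, some $\fs_j$ contains a non-zero hyperbolic element vanishing at $P(v)$.}

\medskip
Let $\fs_j=\fu_j\oplus\fp_j$ be the Cartan decompositions given by one point of $\widetilde M$, and let $(Y_j,g_j)$ be the associated symmetric spaces. The analytic subgroup with Lie algebra $\bigoplus\fu_j$ is its own normalizer in the one with Lie algebra $\bigoplus\fs_j$. So every orbit of the latter is a copy of $Y=\prod Y_j$, and it meets the fixed point set $B$ of the former in exactly one point.

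All orbits have the same dimension, so the isotropy acts trivially on their normal spaces. Hence $B$ meets them orthogonally and $\widetilde M\cong B\times Y$. The $\fp_j$ are irreducible and mutually inequivalent, so the metric is a warped product
$$g_B+\sum_j\varphi_j^2\,g_j$$
with positive functions $\varphi_j$ on $B$.

\medskip\noindent
{\it Claim.} $TB\subset\Omega$.

\medskip\noindent
{\it Proof of the claim.} Otherwise there is $w\in TB\cap\partial\Omega$ with $[0,1)w\subset\Omega$. Let $\gamma\subset B$ be its geodesic. For $A,A'\in\fs_j$ we have along the leaf
$$g(A,A')(\gamma(z))=\Phi_j(z)\,g_j(A_{\fp_j},A'_{\fp_j}),$$
where $\Phi_j$ is the holomorphic extension of $\varphi_j^2\circ\gamma$. By Lemma \ref{hopf}\,(i), $w$ is not isolated in the intersection of its leaf with $\partial\Omega$. So there is a point $w'$ of this intersection at which no $\Phi_j$ vanishes. Then an element of $\fs_j$ vanishing at $P(w')$ lies in $\fu_j$.

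Now approximate $w'$ by generic points, apply $(*)$, normalize the hyperbolic elements and pass to a limit. We obtain a non-zero $Z$ in some $\fs_j$ which vanishes at $P(w')$ and satisfies $\operatorname{tr}(\ad Z)^2\ge0$. This is impossible for $Z\in\fu_j$, and the claim is proved.

\medskip
Being a fixed point set of holomorphic automorphisms, $TB$ is a complex submanifold of $\Omega$. So $B$ is entire.

It remains to see that each $\varphi_j$ is constant. Let $\gamma$ be a geodesic of $B$, put $\varphi=\varphi_j\circ\gamma$, and let $\tau$ be a primitive of $\varphi^{-2}$. If $V$ is a parallel field along $\gamma$ tangent to $Y_j$, then $\varphi V$ and $\varphi\tau V$ are Jacobi fields. By the claim, $\varphi$ and $\varphi\tau$ extend to entire functions, and no non-trivial real combination of them vanishes off the real axis. Hence $\tau$ is an entire function which maps the upper half-plane to itself and is real on $\R$. Such a function is affine, so $\varphi$ is constant. This proves (iii).

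Conversely, assume (iii). Recall that $\Xi$ consists of the vectors $y\in TY$ such that the eigenvalues of $\mathcal R_y=R(\cdot,y)y$ are greater than $-\pi^2/4$, and that it is a Stein adapted complexification of $Y$ (\cite{BHH}). Thus $TB\times\Xi\subset\Omega$. At every boundary point of $TB\times\Xi$ there is a Jacobi field $\cosh(\pi z/2)V$, with $V$ parallel, which vanishes at $i$. So $\Omega=TB\times\Xi$. By \cite{LS} the entire manifold $B$ has non-negative curvature, so the isometries of $\widetilde M$ preserve the two factors.

By \cite[Sect.\,7]{BHH}, an invariant function on $\Xi$ is strictly plurisubharmonic if it is strictly convex on the intersection of $\Xi$ with a maximal abelian subspace. This applies to $\operatorname{tr}(\pi^2/4+\mathcal R_y)^{-1}$. If $M$ is compact, the sum of this function and the energy of $B$ descends to a strictly plurisubharmonic exhaustion of $\Omega_M$.

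If $M$ is homogeneous, the deck transformations have constant displacement, so they act trivially on $Y$ (\cite{Wo}). Hence in both remaining cases $M=B'\times Y$, where $B'$ is entire and has a cocompact group of isometries. By the splitting theorem \cite{CG}, $B'=\R^p\times B''$ with $B''$ compact. Then $\Omega_M=\C^p\times TB''\times\Xi$ is Stein.
\end{proof}

\section{Applications}

Let $M=G/K$ be homogeneous, where now $G$ is a connected transitive group of isometries and $K$ is compact. Assume that the universal complexification satisfies $\dim_\C G^\C=\dim_\R G$. By \cite[Lemma 2.2]{HI1}, the quotient $X$ of $G^\C$ by the image of $K^\C$ is a complex manifold of dimension $n$. The metric of $M$ extends to a $G^\C$-invariant holomorphic metric on $X$.

If the geodesics of $M$ extend to entire curves in $X$, then $U=TM$ and $M$ is regular. This is the case under the hypothesis of \cite[Theorem 3.2]{HI1}. It is also the case if all geodesics are orbits of one-parameter subgroups, as in a naturally reductive space. Finally, it holds for every left-invariant metric on a simply connected two-step nilpotent group, where the geodesic equation reduces to a linear equation with constant coefficients and quadratures.

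\begin{cor}\label{homogeneous}
Let $M=G/K$ be as above, and assume that its geodesics extend to entire curves in $X$. Then $\Omega_M$ is Stein if and only if $M$ is the product of an entire homogeneous space and a symmetric space of non-compact type. In particular $\Omega_M$ is not holomorphically convex in the following cases:

{\rm(i)} $\widetilde M$ is irreducible, not symmetric, and has a plane of negative curvature;

{\rm(ii)} $M$ is a simply connected, non-abelian, two-step nilpotent Lie group with any left-invariant metric.
\end{cor}

\begin{proof}
The first statement and (i) follow from Theorem \ref{main} and its proof, since entire manifolds have non-negative curvature. In case (ii), $M$ has polynomial volume growth, so it has no symmetric factor of non-compact type. It is not entire, because it has directions of negative Ricci curvature (\cite{Mi}).
\end{proof}

The geodesics of a general compact homogeneous space have singularities in complex time; see \cite{ABI} for $SU(2)$. Here the Stein property itself keeps them away from the boundary.

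\begin{cor}\label{compacthom}
Let $M$ be any compact Riemannian homogeneous space and let $\Omega'$ be a maximal adapted complexification which is star-shaped. Then $\Omega'$ is Stein if and only if $\Omega'=TM$.
\end{cor}

\begin{proof}
If $\Omega'=TM$, then $E$ is a strictly plurisubharmonic exhaustion. Conversely let $\Omega'$ be Stein, and write $M=G/K$ with $G$ compact and connected. A union of star-shaped adapted complexifications is again one, so $\Omega'$ is $G$-invariant. By Heinzner's theorem \cite{He}, $\Omega'$ is an open subset of a Stein manifold with a holomorphic $G^\C$-action, and it is orbit-convex. That is, for $y\in\Omega'$ and $A\in\g$, the set of all real $t$ with $\exp(itA)y\in\Omega'$ is an interval.

Let $o$ be the base point and $\fm$ a $K$-invariant complement of the Lie algebra of $K$. For $0\ne A\in\fm$ the function $E(\exp(itA)o)$ is convex, with a strict minimum at $t=0$. So there is $c>0$ such that $E(\exp(iA)o)\ge c|A|$ whenever $|A|\ge1$ and this point lies in $\Omega'$.

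Since $G^\C=G\exp(i\fm)K^\C$, it follows that the stabilizer of $o$ is $K^\C$ and that the open orbit $G^\C o$ meets $\Omega'$ in a closed subset of $\Omega'$. Thus $\Omega'$ embeds in $X=G^\C/K^\C$, and subsets of bounded energy are relatively compact in $X$. The embedding is holomorphic on the leaves, so it coincides with $P$.

Let $v_j\in\Omega'$ converge to $v\in TM$. The geodesics $s\mapsto P(sv_j)$, $0\le s\le1$, stay in a compact subset of $X$. Their velocities are bounded too, because their scalar products with Killing fields are constant in $s$ and the Killing fields span $TX$. So $v\in U$. By maximality $\Omega'$ is the component of the non-singular locus of $P$ containing $M$, and $M$ is regular. A compact homogeneous space has no local factor of non-compact type, so Theorem \ref{main} shows that $M$ is entire.
\end{proof}

Finally we give an application in which no homogeneity is assumed.

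\begin{cor}\label{blaschke}
Let $M$ be a compact real-analytic Riemannian manifold and $r>0$. Assume that, for some $\iota:\widetilde M\to X$, every unit speed geodesic $\gamma$ of $\widetilde M$ extends holomorphically to a neighbourhood of the strip $|\Im z|\le r$. Assume also that $r$ is the smallest $s>0$ for which $\gamma(-is)$ and $\gamma(is)$ are conjugate along $\gamma$. Then $M$ is locally symmetric of non-compact type and rank one, and the minimum of its sectional curvature is $-\pi^2/4r^2$.
\end{cor}

\begin{proof}
The points $\gamma(\pm is)$ are conjugate exactly when $L_v\cap\overline{L_v}\ne0$ for $v=s\gamma'(0)$, that is, when $DP_v$ is singular. So $\Omega=\{|v|<r\}$ and $M$ is regular. The function $-\log(r^2-|v|^2)$ is a strictly plurisubharmonic exhaustion of $\Omega_M$.

By Theorem \ref{main}, $\Omega=TB\times\Xi$. Its fibres are bounded, so $B$ is a point. The crown domain meets a maximal abelian subspace in a polytope, which is a ball only in rank one. The value of the curvature follows from the description of $\Xi$.
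\end{proof}

\begin{rem}
In the same way, a compact regular manifold of non-positive curvature has a Stein maximal domain if and only if it is locally symmetric. Apart from Corollary \ref{compacthom}, nothing is claimed here about manifolds whose complexified geodesics become singular on the boundary of the maximal domain. In particular the case of arbitrary left-invariant metrics on non-compact Lie groups is not covered.
\end{rem}

\end{document}
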